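\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}{Corollary}[section]

\begin{document}

\begin{center}
{\Large\bf The Boundary Condition of Local Linear Regression on Manifolds and its Spectral Convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The smoothing matrix of local linear regression on a manifold gives an estimator of the Laplace--Beltrami operator $\Delta$. Cheng and Wu observed that its eigenvectors violate the Neumann condition and asked which boundary condition they satisfy. We answer this question for a class of kernels that we call stable. The condition is of Wentzell type, $\Delta u=b(\Delta_{\partial}u+H\partial_\nu u)$, where $\Delta_\partial$ and $H$ are the Laplacian and the mean curvature of the boundary and $b$ depends only on the kernel and the dimension. We prove that the eigenvalues and eigenvectors of this random, non-symmetric matrix with signed entries converge almost surely, with a rate and uniformly up to the boundary. Its powers converge to the corresponding heat semigroup. The neighborhood radius may be as small as $n^{-1/d+\eta}$, where $n$ is the sample size, $d$ is the dimension and $\eta>0$ is arbitrarily small. The Gaussian kernel is stable in every dimension, and for it the condition is exactly $\Hess u(\nu,\nu)=0$. Kernels near the Gaussian are stable, and so is every nonincreasing compactly supported kernel in high enough dimension. In contrast with graph Laplacians, the limiting spectrum depends on the kernel and can contain positive eigenvalues.
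\end{abstract}

\section{Introduction}

Spectral methods in manifold learning replace the Laplace--Beltrami operator of an unknown manifold $M$ by a matrix built from a sample. When $M$ has a boundary, the matrix imposes a boundary condition of its own, and this condition decides what the eigenvectors estimate. The graph Laplacian is the bias operator of the Nadaraya--Watson smoother. It imposes the Neumann condition \cite{CL}, and its spectral convergence is established in \cite{SW,PH}. The Neumann condition is often unwanted. For instance, it excludes the coordinate functions of a flat domain.

Cheng and Wu \cite{CW} constructed local linear regression (LLR) on estimated tangent planes and showed that its bias operator also approximates $\Delta$ at interior points. This estimator needs no density correction and stays bounded at the boundary. On $[0,1]$ they found numerically a double zero eigenvalue and eigenvectors that are not of Neumann type. They left the boundary condition as an open problem \cite[Sections 6 and 7.2]{CW}.

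Several papers have taken up the problem. Ting and Jordan \cite{TJ} argued from the pointwise bias of the population operator that the condition should have the form $\partial_\nu^2u=\mathrm{const}\cdot\Delta u$. For the related weight matrix of locally linear embedding, Wu and Wu \cite{WW} derived a pointwise approximation by a bandwidth-dependent operator of mixed type, and Lyons \cite{Ly} analyzed that operator on the interval and the disc. These works do not prove that the eigenvalues of the matrix converge, and there are three obstacles to doing so. First, the matrix is not symmetric and has negative entries near the boundary, so neither a variational principle nor a maximum principle applies. Second, the eigenvectors have a boundary layer as thin as the kernel, so pointwise Taylor expansion does not determine the boundary condition. Third, the condition has the same order as the equation, and it must be extracted from a matrix with noisy entries.

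We show that for stable kernels the limit is the problem
\begin{equation}\label{limit}
\Delta u=\lambda u\ \text{ in }M,\qquad b\,(\Delta_\partial u+H\partial_\nu u)=\lambda u\ \text{ on }\partial M .
\end{equation}
This has the form anticipated in \cite{TJ}. The constant $b$ comes from a Wiener--Hopf equation on the half-line, and stability is a condition on the same half-line operators. It involves neither the manifold nor the density. We verify it for the Gaussian kernel through a new inequality: Gaussian LLR on the half-line contracts the second derivative. Other kernels follow by perturbation. We do not know whether every nonincreasing kernel is stable.

Conditions like (\ref{limit}) go back to Wentzell \cite{Ve}. The sign that occurs for $H>0$ is the reactive one studied in \cite{VV}. Our stability condition is modeled on the normal mode analysis of difference schemes \cite{GKS}, and our a priori estimates use the compactness method of \cite{AL,Si}.

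Section \ref{model} describes the estimator and Section \ref{theory} states the results. Section \ref{implications} works out examples, and Section \ref{discussion} discusses pointwise expansions and open questions. The proofs are in the Supplementary.

\section{Model and Estimation Procedure}\label{model}

Let $M\subset\RR^p$ be a compact, connected, smooth $d$-dimensional submanifold with nonempty smooth boundary. The sample $\cX=\{X_1,\dots,X_n\}$ is i.i.d.\ with density $f$ with respect to volume. Let $P_x$ be the orthogonal projection onto $T_xM$, and let $\hat P_i$ be the projection onto an estimated tangent $d$-plane at $X_i$. Fix a kernel $K$ and a bandwidth $h$. For $u:\cX\to\CC$, define $(A_nu)(X_i)$ as the intercept $\beta_0$ in the least squares problem
\[
\min_{\beta_0,\,\boldsymbol\beta}\ \sum_{j=1}^n\big|u(X_j)-\beta_0-\boldsymbol\beta\cdot\hat P_i(X_j-X_i)\big|^2\,K\big(|X_j-X_i|/\sqrt h\big).
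\]
This is the smoothing matrix of the MALLER algorithm of \cite{CW}, without the clustering step that guards against large bandwidths. We normalize $K$ by $\int_{\RR^d}K(|z|)\ud z=1$ and put
\[
\sigma^2=\int_{\RR^d}K(|z|)z_1^2\ud z,\qquad L_n=\frac{2}{\sigma^2h}(A_n-I),\qquad
\delta=\sqrt h+\sqrt{\frac{\log n}{nh^{d/2}}}.
\]
Up to the factor $2/\sigma^2$, $L_n$ is the matrix $L_p$ of \cite{CW}.

\section{Theory}\label{theory}

Let $\nu$ be the outward unit normal of $\partial M$ in $M$. Let $H$ be the sum of the principal curvatures of $\partial M$ in $M$, with $H=1$ for the unit disc. On $\partial M$ we write
\[
\Delta_Tu:=\Delta_\partial u+H\partial_\nu u=\Delta u-\Hess u(\nu,\nu),
\]
with $\Delta_T=0$ if $d=1$. For $b>0$, let $\Delta_b$ be the operator $\Delta$ on $C(M)$ with domain
\[
\big\{u\in C^1(M):\ \Delta u\in C(M),\ \ \Delta u=b\,\Delta_Tu\text{ on }\partial M\big\}.
\]
Here $\Delta u$ and $\Delta_\partial u$ are taken in the sense of distributions, in the interior and on $\partial M$ respectively.

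\subsection{Assumptions}

\begin{itemize}
\item[(A1)] $h\to0$ and $nh^{d/2+\eta_0}\to\infty$ for some $\eta_0>0$.
\item[(A2)] $f$ is positive and Lipschitz on $M$.
\item[(A3)] Almost surely, $\max_i\|\hat P_i-P_{X_i}\|=O(\sqrt h)$.
\item[(A4)] $K$ is nonincreasing and $0\le K(r)\le Ce^{-cr^2}$ for some $C,c>0$.
\end{itemize}
Local PCA with radius $s=h_{\rm pca}^{1/2}$ satisfies (A3) if $h_{\rm pca}\le h$ and $ns^d/\log n\to\infty$. Indeed, by Chernoff's bound the tangential block of the local covariance matrix is at least $cs^2I$. The other blocks are $O(s^3)$, so the Davis--Kahan theorem gives an error $O(s)$. Thus (A1) and (A3) cover the range $h\ge h_{\rm pca}\asymp n^{-2/(d+1)}$ of \cite{CW}.

The last assumption concerns LLR on the half-space $\{(x',t):x'\in\RR^{d-1},\ t\ge0\}$ with uniform design and unit bandwidth. Let
\[
\Gamma(t)=\int_{z_d>-t}K(|z|)\binom1z\binom1z^{T}\ud z .
\]
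By symmetry the first row of $\Gamma(t)^{-1}$ has the form $(\alpha(t),0,\dots,0,-\beta(t))$. The half-space smoother is
\[
Au(x',t)=\int k(t,z)\,u(x'+z',t+z_d)\ud z,\qquad k(t,z)=K(|z|)\big(\alpha(t)-\beta(t)z_d\big)\mathbf 1_{z_d>-t}.
\]
It preserves affine functions, and
\[
\int k(t,z)zz^T\ud z=\sigma^2\operatorname{diag}\big(q_T(t),\dots,q_T(t),q_N(t)\big)
\]
defines functions $q_T$ and $q_N$. We put $q_T=1$ if $d=1$. For $\xi\in\RR^{d-1}$, define $A_\xi$ on the half-line by $A(e^{i\xi\cdot x'}U(t))=e^{i\xi\cdot x'}A_\xi U(t)$.

We call $K$ \emph{stable} in dimension $d$ if the following three conditions hold.
\begin{itemize}
\item[(S1)] If $|\mu|\ge1$ and $(\xi,\mu)\ne(0,1)$, then $A_\xi U=\mu U$ has no nonzero bounded solution.
\item[(S2)] If $U$ has polynomial growth and $A_0U-U$ is constant, then $U$ is affine.
\item[(S3)] The number $b=b(K)$ for which $A_0U-U=q_T-b$ has a solution of polynomial growth is positive.
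\end{itemize}
Lemma \ref{cell} shows that under (S2) there is exactly one such number $b$.

\subsection{Main Theory}

\begin{thm}\label{thm:spec}
Assume (A1)--(A4), let $K$ be stable, and let $b=b(K)$. Then $\Delta_b$ has compact resolvent, and almost surely the following hold.
\begin{itemize}
\item[(a)] Let $D\subset\CC$ be a bounded open set whose boundary contains no eigenvalue of $\Delta_b$. For large $n$, $L_n$ and $\Delta_b$ have the same number of eigenvalues in $D$, counted with algebraic multiplicity.
\item[(b)] Let $u_1,\dots,u_m$ be a basis of the generalized eigenspace of $\Delta_b$ at $\lambda$. The mean of the $m$ eigenvalues of $L_n$ that tend to $\lambda$ is $\lambda+O(\delta)$. The sum of their generalized eigenspaces has a basis $\hat u_1,\dots,\hat u_m$ with
\[
\max_{l,i}|\hat u_l(X_i)-u_l(X_i)|=O(\delta).
\]
\end{itemize}
\end{thm}

The choice $h\asymp(\log n/n)^{2/(d+2)}$ gives $\delta\asymp(\log n/n)^{1/(d+2)}$. The next theorem shows that the eigenvalues in Theorem \ref{thm:spec} account for all the eigenvalues of $A_n$ of largest modulus. It also identifies the analogue of the diffusion underlying diffusion maps.

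\begin{thm}\label{thm:heat}
Under the same assumptions, $\Delta_b$ generates an analytic semigroup on $C(M)$, and almost surely the following hold.
\begin{itemize}
\item[(a)] For each $R>0$, all eigenvalues $\mu$ of $A_n$ with $|\mu|\ge1-Rh$ satisfy $|\mu-1|=O(h)$.
\item[(b)] For every $g\in C(M)$ and $S>0$,
\[
\sup_{0\le s\le S}\ \max_i\Big|\big(A_n^{\lfloor 2s/(\sigma^2h)\rfloor}g\big)(X_i)-\big(e^{s\Delta_b}g\big)(X_i)\Big|\to0 .
\]
\end{itemize}
\end{thm}

Our third theorem provides stable kernels. Note that stability and $b(K)$ are unchanged when $K$ is dilated and renormalized.

\begin{thm}\label{thm:kernel}
\begin{itemize}
\item[(a)] The Gaussian kernel is stable in every dimension, with $b=1$. Its boundary condition is therefore $\Hess u(\nu,\nu)=0$.
\item[(b)] Let $K_j$ satisfy (A4) with common constants and converge pointwise to the Gaussian kernel. Then $K_j$ is stable for large $j$, and $b(K_j)\to1$. In particular, $e^{-sr^2}\mathbf 1_{[0,1]}(r)$ is stable for large $s$.
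\item[(c)] Every compactly supported kernel satisfying (A4) is stable in all dimensions $d\ge d_0(K)$, and $b\to1$ as $d\to\infty$.
\item[(d)] In every dimension $d\ge2$ there are stable kernels with $b\ne1$.
\end{itemize}
\end{thm}

\begin{col}\label{minimal}
If $H=0$, the spectrum of $\Delta_b$ is the union, with multiplicities, of the Dirichlet spectrum of $M$ and the spectrum of $b\Delta_\partial$ on $\partial M$.
\end{col}

\section{Implications to Manifold Learning}\label{implications}

On $[0,1]$ the boundary consists of two points. By Corollary \ref{minimal}, the limiting eigenvalues are $0,0,-\pi^2,-4\pi^2,\dots$, with eigenfunctions $1$, $x$ and $\sin(l\pi x)$. This is the pattern of a double zero eigenvalue and non-Neumann eigenvectors reported in \cite[Section 6]{CW}.

On the unit hemisphere in $\RR^3$, the limit consists of the Dirichlet eigenvalues $-l(l+1)$, of multiplicity $l\ge1$, and the numbers $-bj^2$, $j\in\mathbb Z$. So $L_n$ estimates the Dirichlet spectrum, and the spectrum of the boundary up to the factor $b$, although the boundary is never located. By Theorem \ref{thm:kernel}(d), two kernels can give different limits on the same data.

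On the unit disc with the Gaussian kernel, the affine functions have eigenvalue $0$. Separation of variables gives the other eigenvalues as $-j^2$, where $j>0$ is a zero of the second derivative $J_l''$ of a Bessel function.

The limit need not be dissipative. Let $M$ be an isometrically embedded geodesic disc of radius $R$ in the hyperbolic plane. For $\lambda\ge0$, let $U_\lambda(r)\cos\theta$ be the regular solution of $\Delta u=\lambda u$, and put $y_\lambda=U_\lambda'/U_\lambda>0$. The boundary condition reads
\[
\lambda=b\big(y_\lambda(R)\coth R-\sinh^{-2}R\big).
\]
Since $U_0=\tanh(r/2)$, the right side is $b(\cosh R-1)/\sinh^2R>0$ at $\lambda=0$. It is $O(\sqrt\lambda)$ as $\lambda\to\infty$, because $y_\lambda'\le\lambda+\sinh^{-2}r-y_\lambda^2$. Hence $\Delta_b$ has a positive eigenvalue. For every stable kernel and all large $n$, the spectral radius of $A_n$ then exceeds one, so its powers are unbounded.

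\section{Discussions}\label{discussion}

\subsection{The Relationship with Pointwise Expansions}
At distance $t\sqrt h$ from the boundary, $L_nu$ is close to $q_T(t)\Delta_Tu+q_N(t)\Hess u(\nu,\nu)$. One might try to read off the boundary condition by requiring this to vanish at $t=0$. For the Gaussian kernel that would give $\Delta_Tu=\frac{4-\pi}{\pi-2}\Hess u(\nu,\nu)$, which is the wrong condition when $d\ge2$. The right procedure is to average the equation $L_nu=\lambda u$ over $t$ against the decaying left null vector $\psi$ of $A_0-I$. Since $\int\psi=1$, $\int\psi q_N=0$ and $\int\psi q_T=b$, this gives (\ref{limit}).

\subsection{Future Directions}
\begin{enumerate}
\item Is every kernel satisfying (A4) stable? The thresholds in Theorem \ref{thm:kernel}(b) and (c) are not explicit. We have therefore not verified stability for the value $s=7$ used in the experiments of \cite{CW}, or for the indicator kernel in low dimensions.
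\item We do not know whether the rate $\delta$ is sharp, or whether (A1) can be weakened to $h\to0$ and $nh^{d/2}/\log n\to\infty$.
\item Local polynomial smoothers of higher degree should lead to higher order equations with several boundary conditions.
\end{enumerate}

\newpage
\centerline{\Large\bf Supplementary Materials}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Wiener--Hopf operators}

For $a\in\RR$ let $E_a=\{U:e^{at}U\in L^\infty(0,\infty)\}$. The functions $\alpha-1$, $\beta$, $q_T-1$ and $q_N-1$ are Lipschitz and have Gaussian decay. Put
\[
K_\xi(s)=\int_{\RR^{d-1}}K(|(z',s)|)e^{i\xi\cdot z'}\ud z',\qquad \hat K(\xi,\zeta)=\int_\RR K_\xi(s)e^{i\zeta s}\ud s .
\]
The function $\hat K$ is even and entire in $\zeta$, and $|\hat K|<1$ at real $(\xi,\zeta)\neq0$. The operator $A_\xi$ has kernel $(\alpha(t)-\beta(t)(s-t))K_\xi(s-t)$. On every $E_a$ it is thus a compact perturbation of the Wiener--Hopf operator $W_\xi$ with kernel $K_\xi(s-t)$, and $A_\xi-W_\xi$ maps $E_{-a}$ into $E_a$.

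Let $a\ge0$ and $\mu\ne0$, and suppose that $\mu-\hat K(\xi,\cdot)$ has no zero on the lines $\Im\zeta=\pm a$. We use two classical facts \cite{Kr}.
\begin{itemize}
\item[(W1)] $\mu-A_\xi$ is Fredholm on $E_a$ and on $E_{-a}$. Up to a common sign, its indices are the winding numbers of $\mu-\hat K(\xi,\cdot)$ along the two lines.
\item[(W2)] If $U\in E_{-a}$ and $(\mu-A_\xi)U\in E_a$, then modulo $E_a$ the function $U$ is a combination of the functions $t^je^{i\zeta t}$, where $\zeta$ is a zero of $\mu-\hat K(\xi,\cdot)$ of order greater than $j$ and $|\Im\zeta|<a$.
\end{itemize}
For (W2), one extends $U$ by zero and inverts $\mu-K_\xi*$ on $e^{\pm at}L^\infty(\RR)$ by Wiener's lemma. The two inverses differ by the residues between the lines.

For $(\xi,\mu)$ as in (S1), the symbol has no real zero and is even, so the index on $E_0$ is zero. Hence (S1) says that $\mu-A_\xi$ is invertible on $E_0$.

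From now on, fix $a>0$ such that the double zero at the origin is the only zero of $1-\hat K(0,\cdot)$ with $|\Im\zeta|\le a$. The two winding numbers differ by two, and they are opposite by evenness. Moreover, $I-W_0$ is injective on $E_a$ by the maximum principle. So $I-A_0$ has index $-1$ on $E_a$ and index $1$ on $E_{-a}$.

\section{Proofs}

The first two lemmas concern the half-space.

\begin{lem}\label{cell}
Condition (S2) holds if and only if
\[
\mathcal T:\big(E_{-a}/\operatorname{span}\{1,t\}\big)\times\CC\to E_{-a},\qquad\mathcal T(U,c)=(A_0-I)U+c,
\]
is invertible. In that case $b$ exists and is unique, and there is a function $\psi$ with $A_0^T\psi=\psi$, $|\psi|+|\psi'|\le Ce^{-at}$ and
\begin{equation}\label{psi}
\int_0^\infty\psi=1,\qquad\int_0^\infty\psi q_N=0,\qquad\int_0^\infty\psi q_T=b .
\end{equation}
There is also a Lipschitz function $Z\in E_a$ with
\begin{equation}\label{Z}
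(I-A_0)Z=(q_T-1)+(b-1)(q_N-1).
\end{equation}
\end{lem}

\begin{proof}
We have $(A_0-I)t^2=\sigma^2q_N$. So if $U\in E_{-a}$ and $(A_0-I)U$ is constant modulo $E_a$, then (W2) shows that $U$ is a quadratic polynomial modulo $E_a$. Hence (S2) says that $\mathcal T$ is injective. The index of $\mathcal T$ is $1-2+1=0$, which proves the equivalence. It also shows that $b$ is the second component of $\mathcal T^{-1}q_T$.

The range of $A_0-I$ in $E_{-a}$ has codimension one and does not contain $1$. Since $E_{-a}$ is the dual of $L^1(e^{at}\ud t)$, this range is the annihilator of a function $\psi\in L^1(e^{at}\ud t)$ with $A_0^T\psi=\psi$ and $\int\psi=1$. Thus $\int\psi G$ is the second component of $\mathcal T^{-1}G$, and (\ref{psi}) follows. The pointwise bounds follow from $\psi=A_0^T\psi$, because $K_0$ is unimodal with Gaussian tails.

By (\ref{psi}), $\psi$ annihilates the right side of (\ref{Z}). So (\ref{Z}) has a solution in $E_{-a}$. By (W2) it lies in $E_a$ after an affine function is subtracted. It is Lipschitz because $A_0$ maps bounded functions to Lipschitz functions.
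\end{proof}

\begin{lem}\label{liouville}
Assume (S1) and (S2), and let $|\mu|\ge1$ and $0<\gamma<1$. Suppose that $|u(x)|\le C(1+|x|)^{1+\gamma}$, and that $Au=\mu u$ on the half-space or $K(|\cdot|)*u=\mu u$ on $\RR^d$. Then $u=0$ if $\mu\ne1$, and $u$ is affine if $\mu=1$.
\end{lem}

\begin{proof}
On $\RR^d$, the Fourier transform of $u$ is supported in $\{\hat K=\mu\}$, and the claim follows.

On the half-space, take $\phi\in C_c(0,\infty)$ and $\chi\in C_c^\infty(\RR^{d-1})$, with $0\notin\operatorname{supp}\chi$ if $\mu=1$. For $\xi\in\operatorname{supp}\chi$, the operator $\mu-A_\xi^T$ is invertible on $L^1$. It is then invertible on $L^1(e^{a't}\ud t)$ for a small $a'>0$, since conjugation by $e^{a't}$ is a small perturbation. The inverse is smooth in $\xi$. Therefore
\[
\Psi(x',t)=\int e^{i\xi\cdot x'}\chi(\xi)\big[(\mu-A_\xi^T)^{-1}\phi\big](t)\ud\xi
\]
is integrable against polynomials, and $(\mu-A^T)\Psi=\hat\chi(x')\phi(t)$. It follows that $\int u\,\hat\chi\,\phi=0$.

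If $\mu\neq1$, this gives $u=0$. If $\mu=1$, the Fourier transform of $u$ in $x'$ is supported at the origin, so $u=U_0(t)+\sum_{j<d}x_jU_j(t)$. By symmetry $A_0U_j=U_j$, so each $U_j$ is affine by (S2). The growth bound excludes the terms $x_jt$.
\end{proof}

We turn to the sample. Put $\eps=\sqrt h$, $\eta=\min\{1/2,\eta_0/(d+2)\}$ and $\gamma=1-\eta/4$. By (A1), $n\eps^{d(1+\eta)+2\eta}/\log n\to\infty$, and so $\eps\le\delta\le2\eps^\eta$ for large $n$.

Fix a collar of $\partial M$ on whose closure $\dist(\cdot,\partial M)$ is smooth. Choose orthonormal frames of $T_xM$ measurably, with $e_d=\nabla\dist(\cdot,\partial M)$ in the collar. Write $v_{dd}=\Hess v(e_d,e_d)$ and $\Delta_Tv=\Delta v-v_{dd}$ on all of $M$. Let $\tau=\dist(\cdot,\partial M)/\eps$, and put
\[
\tau_i=\tau(X_i),\quad V_i=\frac1{nf(X_i)},\quad\rho_{ij}=\frac{|X_j-X_i|}\eps,\quad z_{ij}=\frac{P_{X_i}(X_j-X_i)}{\eps}\in\RR^d .
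\]
We write $\|\cdot\|$ for supremum norms and the corresponding operator norms.

\begin{lem}\label{sample}
Almost surely, the following hold for large $n$, uniformly in $i$ and $j$.
\begin{itemize}
\item[(a)] $M$ has a partition into sets $Q$ of diameter at most $\eps^{1+\eta}$ and positive volume such that $\sum_{X_i\in Q}V_i=(1+O(\eps^\eta))\operatorname{Vol}(Q)$.
\item[(b)] We have $\sum_j|A_n(i,j)|e^{c\rho_{ij}^2}\le C$ for some $c>0$, and
\[
A_n(i,j)=V_i\eps^{-d}K(\rho_{ij})\big\{\alpha(\tau_i)-\beta(\tau_i)(\tau_j-\tau_i)+O\big(\delta(1+\rho_{ij})^2\big)\big\}.
\]
\item[(c)] For all $v\in C^3(\RR^p)$, at the sample points,
\[
L_nv=q_T(\tau)\Delta_Tv+q_N(\tau)v_{dd}+O\big(\delta\|Dv\|+\delta\|D^2v\|+\eps\|D^3v\|\big).
\]
\item[(d)] We have $A_n[Z(\tau)]=(A_0Z)(\tau)+O(\delta)$ at the sample points, and
\begin{align*}
\sum_iV_i\psi(\tau_i)A_n(i,j)&=V_j\big\{\psi(\tau_j)+O(\delta e^{-a\tau_j/2})\big\},\\
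\sum_iV_iA_n(i,j)&=V_j\big\{1+O(\delta+e^{-\tau_j})\big\}.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
The probability bounds below fail with probability $O(n^{-2})$, so the Borel--Cantelli lemma applies. The Voronoi cells of a maximal $c\eps^{1+\eta}$-separated set have volume at least $c'\eps^{d(1+\eta)}$. Chernoff's bound and (A2) give (a). By (a) and (A4),
\begin{equation}\label{env}
V_i\eps^{-d}\sum_jK(\rho_{ij})e^{c\rho_{ij}^2}\le C .
\end{equation}

For $X_i$ in the collar,
\begin{equation}\label{tau}
\tau_j=\tau_i+(z_{ij})_d+O(\eps\rho_{ij}^2).
\end{equation}
Outside the collar $\tau_i\ge c/\eps$, and always $|\tau_j-\tau_i|\le C\rho_{ij}$. There, every term containing $\alpha-1$, $\beta$, $Z$ or $\psi$ contributes $O(\eps e^{-a\tau_i/2})$, so (\ref{tau}) is not needed.

Let $\phi(t,z)$ be a fixed function with $|\phi|+|\nabla_z\phi|\le Ce^{C|z|}$. We claim that
\begin{equation}\label{avg}
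V_i\eps^{-d}\sum_jK(\rho_{ij})\phi(\tau_i,z_{ij})=\int_{z_d>-\tau_i}K(|z|)\phi(\tau_i,z)\ud z+O(\delta).
\end{equation}
Given $X_i$, the summands are independent and $O(1/(n\eps^d))$, and their total variance is $O(1/(n\eps^d))$. By Bernstein's inequality the sum is within $O(\delta)$ of its mean. We compute the mean in the coordinate $z$ on a fixed neighborhood of $X_i$, the rest being negligible. The Jacobian and $f/f(X_i)$ are $1+O(\eps|z|)$, the domain is $\{z_d>-\tau_i+O(\eps|z|^2)\}$, and $|z|\le\rho\le|z|+C\eps^2|z|^3$. Each of these changes the integral by $O(\eps)$, the last because $K$ is monotone. This proves (\ref{avg}).

An invertible linear change of the regressors does not affect the intercept. So we may regress on
\[
\hat z_{ij}=\eps^{-1}\big(\hat P_i|_{T_{X_i}M}\big)^{-1}\hat P_i(X_j-X_i)=z_{ij}+O(\eps^2\rho_{ij}^2).
\]
The error bound holds because the normal part of $X_j-X_i$ is $O(\eps^2\rho_{ij}^2)$, and by (A3) $\hat P_i$ shrinks it by a factor $O(\eps)$. By (\ref{avg}), the normalized Gram matrix is $\Gamma(\tau_i)+O(\delta)$, and $\Gamma(\tau_i)\ge\Gamma(0)>0$. Inverting it and using (\ref{env}) and (\ref{tau}) gives (b).

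The normal equations give $\sum_jA_n(i,j)=1$ and $\sum_jA_n(i,j)\hat z_{ij}=0$. Hence $\sum_jA_n(i,j)z_{ij}=O(\eps^2)$. By (b) and (\ref{avg}), $\sum_jA_n(i,j)z_{ij}z_{ij}^T=\int k(\tau_i,z)zz^T\ud z+O(\delta)$. Now (c) follows from the expansion
\[
v(X_j)=v(X_i)+\eps\nabla v\cdot z_{ij}+\tfrac{\eps^2}2\Hess v(z_{ij},z_{ij})+O\Big(\eps^3\rho_{ij}^3\sum_{l=1}^3\|D^lv\|\Big).
\]

For (d), extend $\alpha,\beta,Z,\psi$ to $t<0$ by their values at $0$. The first claim follows from (b), (\ref{tau}) and (\ref{avg}) with $\phi=(\alpha(t)-\beta(t)z_d)Z(t+z_d)$. For the second, use $V_i=V_j(1+O(\eps\rho_{ij}))$ and apply (\ref{avg}) at $X_j$ with
\[
\phi=e^{at}\psi(t+z_d)\big(\alpha(t+z_d)+\beta(t+z_d)z_d\big).
\]
The integral equals $e^{at}A_0^T\psi(t)=e^{at}\psi(t)$ at $t=\tau_j$. The third claim follows in the same way, without the factor $e^{at}\psi(t+z_d)$.
\end{proof}

We now fix a realization for which Lemma \ref{sample} holds. The rest of the argument is deterministic. For $u:\cX\to\CC$, define
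\[
[u]=\sup_{x\in M,\ \eps\le r\le1}r^{-1-\gamma}\min_\ell\max_{\cX\cap B(x,r)}|u-\ell| ,
\]
where $\ell$ ranges over the functions $\ell(y)=c+G\cdot(y-x)$ with $c\in\CC$ and $G\in T_xM\otimes\CC$.

\begin{lem}\label{whitney}
Let $\eps\le s\le1$ and $N=\|u\|+s^{1+\gamma}[u]$. There is a function $v$ on $\RR^p$ with
\[
\|v\|+s\|Dv\|+s^{1+\gamma}[Dv]_{C^\gamma}\le CN,\qquad\max_\cX|u-v|\le CN(\eps/s)^{1+\gamma}.
\]
\end{lem}

\begin{proof}
The sample is $\eps^{1+\eta}$-dense, so $|c|+r|G|\le C\max_{\cX\cap B(x,r)}|\ell|$ for $\eps\le r\le1$. Compare the best approximations at the radii $\eps,2\eps,4\eps,\dots,s$ and sum the geometric series. The best approximation $\ell_x=c_x+G_x\cdot(y-x)$ at radius $\eps$ then satisfies
\[
|c_x|+s|G_x|\le CN,\qquad|u(y)-\ell_x(y)|\le CN\big((\eps+|y-x|)/s\big)^{1+\gamma}\quad(y\in\cX).
\]
Let $r=|x-x'|\in[\eps,s]$. Then $\ell_x-\ell_{x'}=O(N(r/s)^{1+\gamma})$ on $\cX\cap B(x,r)$, and the part of $G_{x'}$ normal to $T_xM$ is $O(Nr/s)$. Therefore
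\[
|c_x-\ell_{x'}(x)|+r|G_x-G_{x'}|\le CN(r/s)^{1+\gamma}.
\]
For $r>s$ this is immediate. Now apply Whitney's extension theorem \cite[Chapter VI]{St} to the jets $(c_x,G_x)$ on a maximal $\eps$-separated subset of $M$, after dilation by $1/s$.
\end{proof}

A \emph{blow-up} at points $x_n\in M$ and scales $r_n\ge\eps$, with $r_n\to0$, replaces $M$ and $\cX$ by their images under $y\mapsto(y-x_n)/r_n$. Along a subsequence, the manifolds converge smoothly on bounded sets to a $d$-plane or half-plane $M_\infty$. We also allow the trivial blow-up, with $r_n=1$ and $M_\infty=M$. A blow-up leaves $A_n$, $\rho_{ij}$ and $\tau_i$ unchanged. It replaces $\eps$, $V_i$ and $L_n$ by $\tilde\eps=\eps/r_n$, $V_i/r_n^d$ and $\tilde L_n=r_n^2L_n$. Lemma \ref{sample} remains true for these quantities, with $\delta\le2\tilde\eps^{\,\eta}$. For functions on the rescaled samples, $u_n\to u$ means that $u_n(y_n)\to u(y)$ whenever sample points $y_n$ tend to $y\in M_\infty$.

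\begin{lem}\label{limits}
Consider a blow-up and functions $u_n$ with $|u_n(y)|\le C(1+|y|)^2$.
\begin{itemize}
\item[(a)] Suppose that $r_n=\eps$, $\mu_n\to\mu\ne0$ and $(A_n-\mu_n)u_n\to0$. Then along a subsequence $u_n\to u$, where $Au=\mu u$ on $M_\infty$. On a full plane, $A$ means convolution with $K(|\cdot|)$.
\item[(b)] Suppose that $\tilde\eps\to0$ and $\tilde L_nu_n\to g$, with $g$ continuous. Suppose also that, on every ball of $\RR^p$, $u_n=v_n+O(\tilde\eps^{1+\gamma})$ at the sample points, where $v_n$ is bounded in $C^{1,\gamma}$ and $v_n\to v$ in $C^1$. Then, in the sense of distributions,
\[
\Delta v=g\ \text{ in the interior of }M_\infty,\qquad b\,\Delta_Tv=g\ \text{ on }\partial M_\infty .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{sample}(a), the sample with masses $V_j\eps^{-d}$ converges vaguely to Lebesgue measure on $M_\infty$. Along a subsequence, these measures multiplied by $u_n$ converge to a measure with a density $u$ of at most quadratic growth. Since $K$ is continuous almost everywhere, Lemma \ref{sample}(b) gives $A_nu_n\to Au$. Hence $u_n\to Au/\mu$, and so $u=Au/\mu$.

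(b) We work in the rescaled quantities and drop the tildes. Fix $\chi\in C_c^\infty(\RR^p)$. Multiply $u_n$ and $v_n$ by a cutoff equal to one near $\operatorname{supp}\chi$. By Lemma \ref{sample}(b), this changes $L_nu_n$ on $\operatorname{supp}\chi$ by $o(1)$. Let $w$ be the convolution of $v_n$ with an even mollifier of radius $\kappa=\eps^\gamma$. Then $w-v_n\to0$ in $C^1$, and
\[
|u_n-w|\le C\kappa^{1+\gamma},\qquad\|D^2w\|\le C\kappa^{\gamma-1},\qquad\|D^3w\|\le C\kappa^{\gamma-2}.
\]
Since $\gamma=1-\eta/4$,
\begin{equation}\label{small}
\eps^{\eta-2}\kappa^{1+\gamma}+\eps^\eta\kappa^{\gamma-1}+\eps\kappa^{\gamma-2}\to0 .
\end{equation}

Put $\theta_i=\eps^{-1}V_i\chi(X_i)\psi(\tau_i)$. By Lemma \ref{sample}(b) and (d), and because $\chi$ is Lipschitz,
\[
\sum_i\theta_iA_n(i,j)-\theta_j=O\big(\eps^{\eta-1}V_je^{-a\tau_j/2}\big).
\]
The sum of $\eps^{-1}V_je^{-a\tau_j/2}$ over a bounded set is $O(1)$. Hence $\sum_i\theta_iL_n(u_n-w)(X_i)=O(\eps^{\eta-2}\kappa^{1+\gamma})$. Applying Lemma \ref{sample}(c) to $w$ and using (\ref{small}), we get
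\begin{equation}\label{test}
\sum_i\theta_iL_nu_n(X_i)=\sum_i\theta_i\big\{q_T(\tau_i)\Delta_Tw(X_i)+q_N(\tau_i)w_{dd}(X_i)\big\}+o(1).
\end{equation}
Points outside the collar contribute negligibly. Let $q$ be one of $1,q_T,q_N$, and let $F$ be Lipschitz and supported in a fixed ball. Lemma \ref{sample}(a) and integration along normal geodesics give
\[
\eps^{-1}\sum_iV_i\psi(\tau_i)q(\tau_i)F(X_i)=\int_0^\infty\psi q\cdot\int_{\partial M}F+O\big(\eps^\eta\|F\|+\eps\|\nabla F\|\big).
\]
Since $\sum_i|\theta_i|=O(1)$, the left side of (\ref{test}) tends to $\int_{\partial M_\infty}\chi g$. By (\ref{psi}) and (\ref{small}), the right side is
\[
b\int_{\partial M}\chi\,\Delta_Tw+o(1)\ \longrightarrow\ b\int_{\partial M_\infty}\big(v\,\Delta_\partial\chi+\chi H\partial_\nu v\big).
\]
This is the boundary equation.

For the interior equation, take $\chi$ supported away from $\partial M_\infty$ and put $\theta_i=V_i\chi(X_i)$. The last formula of Lemma \ref{sample}(d) gives $\sum_i\theta_iA_n(i,j)-\theta_j=O(\eps^\eta V_j)$, so (\ref{test}) holds again. Its two sides now tend to $\int\chi g$ and $\int v\,\Delta\chi$.
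\end{proof}

The next two lemmas are the a priori estimates. In both, $K$ is stable.

\begin{lem}\label{schauder}
There is $C$ such that, for large $n$, all $u$ and all $s\in[\eps,1]$,
\[
s^{1+\gamma}[u]\le C\big(\|u\|+s^2\|L_nu\|\big).
\]
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $u_n$ and $s_n$ with
\[
[u_n]=1,\qquad s_n^{-1-\gamma}\|u_n\|+s_n^{1-\gamma}\|L_nu_n\|\to0 .
\]
Choose $x_n$ and $r_n$ at which the expression defining $[u_n]$ exceeds $1/2$. Then $r_n^{1+\gamma}\le2\|u_n\|$, so $r_n/s_n\to0$. Let $v_n$ be given by Lemma \ref{whitney} with $s=1$, and let $\ell_n$ be its first order Taylor polynomial at $x_n$. By Lemma \ref{sample}(c), $\|L_n\ell_n\|\le C$.

We may assume that $r_n/\eps$ is bounded or tends to infinity. Blow up at $x_n$, at the scale $r=\eps$ in the first case and $r=r_n$ in the second. The functions $\tilde u_n=r^{-1-\gamma}(u_n-\ell_n)$ satisfy
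\[
|\tilde u_n(y)|\le C(1+|y|)^{1+\gamma},\qquad\|\tilde L_n\tilde u_n\|\le r^{1-\gamma}\big(\|L_nu_n\|+C\big)\to0 .
\]
In the first case, Lemmas \ref{limits}(a) and \ref{liouville} show that a subsequence tends to an affine function. In the second case, apply Lemma \ref{limits}(b) along a subsequence, with the approximants $r^{-1-\gamma}(v_n-\ell_n)$. The limit is harmonic and has subquadratic growth. If $M_\infty$ has a boundary, the trace of the limit is harmonic because $b\ne0$, and so the trace is affine. We subtract an affine extension of the trace and reflect oddly. By Liouville's theorem the limit is again affine.

So on $\cX\cap B(x_n,r_n)$, the function $u_n$ is within $o(r_n^{1+\gamma})$ of an affine function on $\RR^p$ with bounded gradient. The normal part of this gradient contributes $O(r_n^2)$. This contradicts the choice of $x_n$ and $r_n$.
\end{proof}

\begin{lem}\label{ritt}
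There are $C,\omega>0$ such that, for large $n$,
\[
\|(\mu-A_n)^{-1}\|\le\frac C{|\mu-1|}\qquad\text{whenever }|\mu|\ge1+\omega h .
\]
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $\mu_n$, $u_n$ and $x_n\in\cX$ with
\[
(|\mu_n|-1)/h\to\infty,\qquad\|u_n\|=|u_n(x_n)|=1,\qquad\|(\mu_n-A_n)u_n\|=o(|\mu_n-1|).
\]
Since $\|A_n\|\le C$, we may assume that $\mu_n\to\mu$, with $|\mu|\ge1$. If $\mu\ne1$, blow up at $x_n$ at the scale $\eps$. Lemma \ref{limits}(a) gives a nonzero bounded solution of $Au=\mu u$, contrary to Lemma \ref{liouville}.

If $\mu=1$, blow up at the scale $r_n=\eps|\mu_n-1|^{-1/2}$. Then $r_n\to0$ and $\tilde\eps\to0$, and
\[
\tilde L_nu_n=\lambda_nu_n+o(1),\qquad\lambda_n=\frac{2(\mu_n-1)}{\sigma^2|\mu_n-1|}.
\]
Since $\Re(\mu_n-1)\ge-|\mu_n-1|^2/2$, we may assume that $\lambda_n\to\lambda\neq0$ with $\Re\lambda\ge0$. Lemmas \ref{schauder} and \ref{whitney}, with $s=r_n$, provide the approximants needed in Lemma \ref{limits}(b). We obtain a bounded $v$ with $|v(0)|=1$ such that $\Delta v=\lambda v$ in $M_\infty$ and $b\Delta_\partial v=\lambda v$ on its flat boundary. Since $b>0$ and $\lambda\notin(-\infty,0]$, the Fourier transform shows that the trace of $v$ vanishes. After odd reflection, the Fourier transform gives $v=0$, a contradiction.
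\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}

\emph{Consistency.} Let $u$ be smooth and in the domain of $\Delta_b$. Choose $\phi\in C^\infty(M)$ equal to $\Delta_Tu$ on $\partial M$. The boundary condition says that $u_{dd}=(b-1)\phi$ on $\partial M$. So $\Delta_Tu-\phi$ and $u_{dd}-(b-1)\phi$ are $O(\eps\tau)$ on $M$, and Lemma \ref{sample}(c) gives
\[
L_nu=\Delta u+\phi\cdot\big\{(q_T-1)+(b-1)(q_N-1)\big\}(\tau)+O(\delta).
\]
By Lemma \ref{sample}(b), (d) and (\ref{Z}), the function $u^{(n)}=u+\frac12\sigma^2h\,\phi\,Z(\tau)$ satisfies
\begin{equation}\label{consistent}
u^{(n)}=u+O(h),\qquad L_nu^{(n)}=\Delta u+O(\delta)\qquad\text{on }\cX .
\end{equation}

\emph{The limiting resolvent.} If $(\lambda-\Delta_b)u$ is smooth, then so is $u$. Indeed, the boundary equation first gives $u|_{\partial M}\in C^{1,\gamma}$, and regularity for the Dirichlet problem gives $u\in C^{1,\gamma}(M)$. If $u\in C^{l,\gamma}(M)$, then Schauder theory, first on $\partial M$ and then on $M$, gives $u\in C^{l+1,\gamma}(M)$.

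Let $\Re\lambda\ge\lambda_0:=2\omega/\sigma^2$. By Lemma \ref{ritt}, $\|(\lambda-L_n)^{-1}\|\le C/|\lambda|$. Together with (\ref{consistent}), this shows that $\lambda-\Delta_b$ is injective. For $g\in C(M)$ put $u_n=(\lambda-L_n)^{-1}g$. By Lemmas \ref{schauder} and \ref{whitney} with $s=1$,
\begin{equation}\label{compact}
u_n=v_n+O(\eps^{1+\gamma}\|g\|),\qquad\|v_n\|_{C^{1,\gamma}}\le C\|g\| .
\end{equation}
By Lemma \ref{limits}(b), every limit point $u$ of $v_n$ solves $(\lambda-\Delta_b)u=g$. So $(\lambda-\Delta_b)^{-1}$ exists, is compact and has norm at most $C/|\lambda|$. Moreover, $u_n\to(\lambda-\Delta_b)^{-1}g$ uniformly.

\emph{Spectral convergence.} Let $\mathcal R_n$ be restriction to $\cX$. Take a continuous partition of unity $(\zeta_i)$ on $M$ with $\zeta_i(X_i)=1$ and $\operatorname{supp}\zeta_i\subset B(X_i,\eps)$, and put $\mathcal E_nu=\sum_iu(X_i)\zeta_i$. Then $\mathcal R_n\mathcal E_n=I$. Define operators on $C(M)$ by
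\[
T=(\lambda_0-\Delta_b)^{-1},\qquad T_n=\mathcal E_n(\lambda_0-L_n)^{-1}\mathcal R_n .
\]
The nonzero eigenvalues of $T_n$ are those of $(\lambda_0-L_n)^{-1}$, and $\mathcal E_n$ identifies the generalized eigenspaces. We have shown that $T_n\to T$ strongly. Each $T_n$ has finite rank, so by (\ref{compact}) the family is collectively compact. Under these two conditions, the resolvents of $T_n$ are eventually uniformly bounded on compact subsets of the resolvent set of $T$. Also, the spectral projections $\Pi_n$ and $\Pi$ associated with a small circle around a nonzero eigenvalue of $T$ eventually have equal rank \cite[Chapter 4]{An}. This proves (a).

For (b) we argue as in \cite{Os}. The range $\mathcal V$ of $\Pi$ is finite dimensional and consists of smooth functions. So (\ref{consistent}) gives $T_n-T=O(\delta)$ on $\mathcal V$. For $u\in\mathcal V$,
\[
\Pi_nu-u=\frac1{2\pi i}\oint(z-T_n)^{-1}(T_n-T)(z-T)^{-1}u\ud z=O(\delta).
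\]
Hence $\hat u_l=\mathcal R_n\Pi_nu_l$ is the required basis. On $\mathcal V$ we also have $T_n\Pi_n-\Pi_nT=\Pi_n(T_n-T)=O(\delta)$. So the matrices of $T_n$ and $T$ in the bases $(\Pi_nu_l)$ and $(u_l)$ differ by $O(\delta)$. The same holds for their inverses, and taking traces completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:heat}}

Let $\mu$ be an eigenvalue with $|\mu|\ge1-Rh$, and put $\mu'=(1+\omega h)\mu/|\mu|$. Lemma \ref{ritt} gives $|\mu|<1+\omega h$ and $|\mu'-1|\le C|\mu'-\mu|\le C(\omega+R)h$. This proves (a).

The domain of $\Delta_b$ is dense. Indeed, a smooth function can be made to satisfy the boundary condition by adding a smooth multiple of $\dist(\cdot,\partial M)^2$, cut off in an arbitrarily thin collar. The bound $\|(\lambda-\Delta_b)^{-1}\|\le C/|\lambda|$ for $\Re\lambda\ge\lambda_0$ then shows that $\Delta_b$ generates an analytic semigroup.

By Lemma \ref{ritt}, $B_n=A_n/(1+\omega h)$ satisfies Ritt's condition $\|(z-B_n)^{-1}\|\le C/|z-1|$ for $|z|>1$. This implies that the powers of $B_n$ are bounded by a constant depending only on $C$ \cite{NZ,ER}. So $F_n=\mathcal E_nA_n\mathcal R_n$ satisfies $\|F_n^l\|\le Ce^{\omega lh}$.

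For smooth $u$ in the domain, (\ref{consistent}) gives $\mathcal E_nu^{(n)}\to u$ and $\frac2{\sigma^2h}(F_n-I)\mathcal E_nu^{(n)}\to\Delta_bu$. Such $u$ form a core. Hence the resolvents of $\frac2{\sigma^2h}(F_n-I)$ converge strongly to that of $\Delta_b$ at large $\lambda$. By Trotter's theorem for discrete semigroups \cite[Section IX.3]{Ka}, the power bound and this resolvent convergence imply $F_n^{\lfloor2s/(\sigma^2h)\rfloor}\to e^{s\Delta_b}$ strongly, uniformly for bounded $s$. This is (b).\qed

\subsection{Proof of Theorem \ref{thm:kernel}}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The main step is the following inequality. Its proof uses the classical Freud and Toda equations for orthogonal polynomials \cite{VA}, which we derive as needed.

\begin{lem}\label{contract}
Let $K$ be the standard Gaussian kernel. For every $U$ with $U''$ bounded,
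\[
(A_0U)''(t)=\int_0^\infty p(t,s)U''(s)\ud s,\qquad\text{where}\quad\int_0^\infty|p(t,s)|\ud s<1\quad\text{for all }t\ge0 .
\]
Moreover, $p(t,t+s)\to\varphi(s)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $Y$ have density $\varphi(y-t)/\Phi(t)$ on $(0,\infty)$, and put $m=\varphi(t)/\Phi(t)$. The monic orthogonal polynomials of $Y$ satisfy
\[
\pi_{j+1}=(y-c_j)\pi_j-v_j\pi_{j-1},\qquad N_j:=\EE\pi_j^2=v_1\cdots v_j .
\]
Put $R_j=m\pi_j(0)^2/N_j$, $r_0=0$ and $r_j=-m\pi_j(0)\pi_{j-1}(0)/N_{j-1}$. The zeros of $\pi_j$ are positive, so $r_j>0$ for $j\ge1$. Apply the identity $\EE g'=\EE[(Y-t)g]-mg(0)$ to $\pi_j^2$ and $\pi_j\pi_{j-1}$, and evaluate the recurrence at $0$. This gives
\begin{equation}\label{freud}
c_j=t+R_j,\qquad v_j=j-r_j,\qquad r_j+r_{j+1}=c_jR_j,\qquad r_j^2=v_jR_jR_{j-1}.
\end{equation}
Write $c=c_0=t+m$, $v=v_1$ and $r=r_1$. From (\ref{freud}),
\begin{equation}\label{low}
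r=cm=1-v,\qquad mR_1=r^2/v,\qquad r_2=r(c^2-v)/v^2 .
\end{equation}
Differentiating the orthogonality relations in $t$ gives $\partial_t\pi_j=-v_j\pi_{j-1}$. Therefore
\[
\partial_t\EE[U\pi_j]=\EE[U\pi_{j+1}]+(c_j-c)\EE[U\pi_j],\qquad c'=v,\qquad v'=(c_1-c)v=m(c^2-v).
\]

The fitted slope is $S=\EE[U\pi_1]/v$, and $A_0U=\EE U-mS$. Since $m'=-r$, we get $(A_0U)'=S-mS'$ and $(A_0U)''=(1+r)S'-mS''$. Here $vS'=\EE[U\pi_2]$ and $vS''=\EE[U\pi_3]+(R_2-R_1)\EE[U\pi_2]$. By (\ref{low}), $1+r+mR_1=1/v$. Hence
\begin{equation}\label{second}
(A_0U)''(t)=v^{-1}\EE\big[U\,(B\pi_2-m\pi_3)\big],\qquad B=v^{-1}-mR_2 .
\end{equation}
This gives the representation, with $p(t,s)=v^{-1}\EE[(Y-s)_+(B\pi_2-m\pi_3)]$. As $t\to\infty$, $Y-t$ tends to a standard normal variable with all moments, so $p(t,t+s)\to\int(y-s)_+(y^2-1)\varphi(y)\ud y=\varphi(s)$.

In (\ref{second}) we may subtract from $U$ its linear interpolant at the zeros of $\pi_2$. The difference is at most $\frac12\|U''\|\,|\pi_2|$ in absolute value. The Cauchy--Schwarz inequality gives
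\begin{equation}\label{cs}
\Big(\int|p(t,s)|\ud s\Big)^2\le\frac{N_2\,(B^2N_2+m^2N_3)}{4v^2}=\frac{v_2^2}4\big(B^2+m^2v_3\big).
\end{equation}

We claim that $F=c^2-v-2v^2$ is positive for $t\ge0$. At $t=0$ we have $v=1-2/\pi>1/4$ and $\pi^2F=12\pi-3\pi^2-8>0.09$. As long as $F\ge0$ we have $v'>0$, so $v>1/4$. At a first zero of $F$ we would have $v'=2mv^2$, and so
\[
F'=2cv-2(1+4v)mv^2=2v^3(4v-1)/c>0 ,
\]
which is impossible. This proves the claim.

By (\ref{low}) it follows that $r_2>2r$, that is, $v_2<2v$. Hence $mR_2=mr_2^2/(v_2R_1)>2m^2$. Next, $R_2^2\le c_2R_2=r_2+r_3<5$ and $m^2\le cm=1-v$. So $(vmR_2)^2<5v^2(1-v)\le20/27$. Together these give $0<vB<1-2vm^2$. Since $v_3<3$, the right side of (\ref{cs}) is less than
\[
(1-2vm^2)^2+3v^2m^2=1-vm^2(4-4vm^2-3v).
\]
This is less than one, because $vm^2\le v(1-v)\le1/4$ and $v<1$.
\end{proof}

\emph{Part (a).} The Gaussian kernel is a product, so $A_\xi=e^{-|\xi|^2/2}A_0$ and $q_T=1$. Thus $b=1$ once (S2) is proved. Also $A_0U=\alpha w-\beta w'$, where $w=\varphi*(U\mathbf 1_{(0,\infty)})$. So $A_0U$ is smooth, and $(A_0U)''$ decays exponentially if $U$ does.

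For (S1), it suffices to consider a bounded solution of $A_0U=\mu U$ with $|\mu|\ge1$ and $\mu\ne1$. By (W2), $U$ decays exponentially, and hence so does $U''$. At a maximum point of $|U''|$, Lemma \ref{contract} forces $U''=0$. So $U=0$.

For (S2), we may take $U$ real. As in Lemma \ref{cell}, $U$ is a quadratic polynomial modulo $E_a$. Since $U''=(A_0U)''$ and $q_N''\in E_a$, we have $U''=l+O(e^{-at})$, and we may assume $l\ge0$. If $\sup|U''|>l$, the supremum is attained, contrary to Lemma \ref{contract}. So $|U''|\le l$, and it remains to exclude $l>0$.

If $l>0$, the function $g=l-|U''|$ satisfies $0\le g\le Ce^{-at}$ and $g(t)>\int|p(t,s)|g(s)\ud s$. By Fatou's lemma,
\[
\liminf_{t\to\infty}\int|p(t,s)|e^{-a(s-t)/2}\ud s\ge e^{a^2/8}>1 .
\]
So this integral exceeds one for all $t$ beyond some $t_0$. Choose $c>0$ such that $D=g-ce^{-at/2}$ is nonnegative on $[0,t_0]$. Since $D$ is eventually negative and tends to zero, it has a negative minimum at some $t_1>t_0$. But then
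\[
D(t_1)>\int|p(t_1,s)|D(s)\ud s\ge D(t_1),
\]
a contradiction.

\emph{Part (b).} A superscript $j$ refers to $K_j$, and its absence refers to the standard Gaussian. By dominated convergence, $A^j_\xi\to A_\xi$ in norm on each $E_a$, uniformly in $\xi$, and $\hat K^j\to\hat K$ uniformly on horizontal strips. By Hurwitz's theorem we may take $a=1$ for all large $j$. Since $\mathcal T^j\to\mathcal T$, Lemma \ref{cell} gives (S2), $\psi^j\to\psi$ in $L^1(e^t\ud t)$, and $b(K_j)\to1$.

Suppose that (S1) fails along a subsequence, at $(\xi_j,\mu_j)$ with solution $U_j$. Since $\|A^j_\xi\|\le Ce^{-|\xi|^2/2}+o(1)$, these points are bounded. Invertibility is an open condition, so part (a) forces $(\xi_j,\mu_j)\to(0,1)$. Then $\mu_j-\hat K^j(\xi_j,\cdot)$ has exactly two zeros with $|\Im\zeta|\le1$. They are not real, so they are $\pm i\kappa_j$ with $\Re\kappa_j>0$ and $\kappa_j\to0$. With $\Lambda_j=|\kappa_j|^2+|\xi_j|^2$, Taylor's formula gives
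\begin{equation}\label{dispersion}
\mu_j-1=\tfrac12\big(\kappa_j^2-|\xi_j|^2\big)+o(\Lambda_j).
\end{equation}

By (W2), $U_j=C_je^{-\kappa_jt}+Q_j$ with $Q_j\in E_1$. On $E_1$, the operator $A_0-I$ is injective and Fredholm, hence bounded below. The same is then true of $A^j_{\xi_j}-\mu_j$, uniformly in large $j$. So $C_j\ne0$, and we take $C_j=1$. The kernel $k^j(t,z)-K_j(|z|)$ has vanishing moments of orders zero and one, and it has Gaussian decay in $(t,z)$. Therefore, in $E_1$,
\[
(A^j_{\xi_j}-\mu_j)e^{-\kappa_jt}=e^{-\kappa_jt}\int\big(k^j(t,z)-K_j(|z|)\big)e^{i\xi_j\cdot z'-\kappa_jz_d}\ud z=\tfrac12\kappa_j^2(q_N-1)+o(\Lambda_j),
\]
where we used $q_T=1$. It follows that $Q_j=O(\Lambda_j)$, and so $(I-A_0)Q_j=\frac12\kappa_j^2(q_N-1)+o(\Lambda_j)$. Integrating against $\psi$ gives $\kappa_j^2=o(\Lambda_j)$. For $d=1$ this is absurd. For $d\ge2$, (\ref{dispersion}) becomes $\mu_j=1-\frac12|\xi_j|^2(1+o(1))$ with $\xi_j\neq0$, which contradicts $|\mu_j|\ge1$.

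\emph{Part (c).} By rotation we may take $\xi$ parallel to the first axis. Then $A_\xi$, $q_T$ and $q_N$ depend only on the marginal of $K(|z|)$ in $(z_1,z_d)$. So it suffices to prove that this marginal is stable in dimension two.

After a dilation, $K(r)=\int\mathbf 1_{r<\rho}\,\varpi(\mathrm d\rho)$ almost everywhere, for a finite measure $\varpi$ on $(0,1]$ whose support contains $1$. At radius $r/\sqrt d$, the marginal is proportional to
\[
\EE\Big(1-\frac{r^2}{d\rho^2}\Big)_+^{(d-2)/2},
\]
where $\rho$ has law proportional to $\rho^{d-2}\varpi(\mathrm d\rho)$. This function is nonincreasing and is at most $e^{-r^2/4}$ for $d\ge4$. It tends to $e^{-r^2/2}$, because $\rho\to1$ in probability. Now apply part (b).

\emph{Part (d).} Let $G_s$ be the Gaussian kernel with covariance $s^2I$, and put $K_\theta=(1-\theta)G_1+\theta G_s$. For fixed $s$, part (b) shows that $K_\theta$ is stable when $\theta>0$ is small. Computing $q_T$ and using (\ref{psi}), we find
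\[
b(K_\theta)=\frac{1+\theta(s^2-1)J_\theta(s)}{1+\theta(s^2-1)},\qquad J_\theta(s)=\int_0^\infty\psi^\theta(t)\big\{\alpha^\theta(t)\Phi(t/s)-\beta^\theta(t)\,s\,\varphi(t/s)\big\}\ud t .
\]
As $\theta\to0$, $J_\theta(s)\to J_0(s)$. So it suffices to find $s\ne1$ with $J_0(s)\ne1$. Suppose there is none. Letting $s\to0$ gives $\int\psi\alpha=1$. As $s\to\infty$, we then have $J_0(s)=\frac12-s\varphi(0)\int\psi\beta+o(1)$, which cannot equal $1$ for all large $s$.\qed

\subsection{Proof of Corollary \ref{minimal}}

Let $H=0$ and $u=(\lambda_0-\Delta_b)^{-1}g$. Then $(\lambda_0-b\Delta_\partial)u=g$ on $\partial M$. So the resolvent preserves the subspace of functions vanishing on $\partial M$, and it acts there as the Dirichlet resolvent. On the quotient space $C(\partial M)$ it induces $(\lambda_0-b\Delta_\partial)^{-1}$. The algebraic multiplicity of a nonzero eigenvalue of a compact operator is the sum of its multiplicities on a closed invariant subspace and on the quotient. The claim follows.\qed

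\end{document}
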